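# Smooth eigenfunctions and generic indefinite metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Laplace–Beltrami operator of a closed Riemannian manifold has a basis of smooth eigenfunctions. We prove that for a generic metric of any indefinite signature, on any closed connected manifold, the only smooth eigenfunctions are the constants. No assumption is made on the null geodesic flow.

## 1. Introduction and statement of results

Let $M$ be a closed connected manifold of dimension $n\ge2$. Let $g$ be a smooth metric on $M$ of signature $(p,q)$, where $p,q\geq1$. The operator $\Delta^g=-\operatorname{div}^g\operatorname{grad}^g$ is formally self-adjoint but not elliptic. In Lorentzian signature it is the wave operator, and $\Delta^gu=\lambda u$ is the Klein–Gordon equation. We call $u\neq0$ an eigenfunction if it lies in $H^1(M)$ and solves this equation weakly. Then $\lambda$ is real, so it suffices to consider real $u$.

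Special metrics have many smooth eigenfunctions. For a product $-dt^2+h$ on $S^1\times N$ they span a dense subspace of $L^2$. Kassel and Kobayashi constructed infinitely many $L^2$-eigenfunctions on closed anti-de Sitter three-manifolds, with eigenvalues that stay fixed under small deformations of the anti-de Sitter structure [10]. They study the existence and regularity of eigenfunctions on more general locally homogeneous spaces in [11]. For Riemannian metrics the generic behaviour of eigenfunctions is described by Uhlenbeck's theorem [14]. The corresponding problem for indefinite metrics starts one step earlier: does a generic metric have a non-constant smooth eigenfunction at all?

Such an eigenfunction resembles a bound state embedded in the essential spectrum, and there are two established methods for removing those.

- Fermi's golden rule, as in [1, 2, 12], needs a description of the continuous spectrum. For non-elliptic operators of order zero it has been developed under Morse–Smale hypotheses on the classical dynamics, see [3, 7, 15].
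- The theorems of Gordon [9] and of del Rio, Makarov and Simon [6] need no such description, but they concern perturbations of rank one.

Neither method applies to a general metric, and we know of no earlier answer in dimension $n\geq3$. A property is called *generic* if it holds outside a meagre set in the $C^\infty$-topology. Our main result answers the question in all dimensions and signatures.

**Theorem 1.1.** *Let $M$ be a closed connected manifold and let $p,q\geq1$. For a generic metric $g$ of signature $(p,q)$ on $M$, every smooth solution of $\Delta^gu=\lambda u$, with any $\lambda\in\mathbb C$, is constant.*

Excluding one fixed value of $\lambda$ is easy. The difficulty is that the eigenvalue can move with the metric, and that its dependence on the metric is not governed by Fredholm theory.

We overcome this with a line of metrics along which a given eigenfunction stays fixed while the quadratic form of the operator increases. We then perturb the whole line by a very small oscillation in a null direction. If the eigenfunction survived along the perturbed line, its eigenvalue would satisfy a Riccati inequality and would be almost constant. This turns out to contradict spectral averaging, a technique which we take from the theory of random operators [5, 13]. Lorentzian eigenfunctions whose gradient is nowhere spacelike need a separate argument.

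Most of the proof is local. For an indefinite metric $g_0$ and an open set $U\subset M$, let $\mathcal R(M,U,g_0)$ be the space of smooth metrics of the same signature which equal $g_0$ outside $U$. We call a point $x$ *admissible* for an eigenfunction $u$ with eigenvalue $\lambda$ if $u$ is smooth near $x$ and

- for $n\ge3$: $du_x\ne0$, and $g$ is non-degenerate and indefinite on $\ker du_x$;
- for $n=2$: $\lambda u(x)\neq0$.

**Theorem 1.2.** *Let $U\subset M$ be open and non-empty. A generic $g\in\mathcal R(M,U,g_0)$ has the following properties.*

1. *Every solution $u\in H^1(M)$ of $\Delta^gu=0$ is locally constant on $U$.*
2. *No eigenfunction of $\Delta^g$ has an admissible point in $U$.*

Some regularity is necessary in these statements. Colin de Verdière and Le Bihan [4] found open sets of Lorentzian metrics on the two-torus for which $\Delta^g$ is not essentially self-adjoint. For these metrics every non-real $\lambda$ has a solution in $L^2$. We do not decide whether a generic metric can have non-smooth eigenfunctions in $H^1$ with $\lambda\neq 0$.

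## 2. Preliminaries

### 2.1. Deformations along null vector fields

We fix a Hilbert norm $\|\cdot\|$ on the real Sobolev space $H=H^1(M)$, and we identify bounded bilinear forms on $H$ with operators. Put
$$
a_g(v,w)=\int_M g^{-1}(dv,dw)\,dv^g,\qquad b_g(v,w)=\int_Mvw\,dv^g .
$$
The eigenvalue equation reads $(a_g-\lambda b_g)u=0$. Both forms depend continuously on $g$ in the operator norm. The next lemma is a variant of the Kerr–Schild ansatz. The vector fields in it are allowed to have zeros.

**Lemma 2.1.** *Let $X,Y$ be vector fields with $g(X,X)=g(X,Y)=0$, and let $t\in\mathbb R$. Then*
$$
\tilde g^{-1}=g^{-1}+X\otimes Y+Y\otimes X+t\,X\otimes X
$$
*defines a metric with the same signature and volume density as $g$. The field $X$ is null for $\tilde g$, and*
$$
a_{\tilde g}(v,w)=a_g(v,w)+\int_M(Xv\,Yw+Yv\,Xw+t\,Xv\,Xw)\,dv^g .
$$

*Proof.* The endomorphism $\tilde g^{-1}g-\mathrm{Id}$ takes values in the span of $X$ and $Y$. It maps $Y$ to a multiple of $X$ and annihilates $X$. It is therefore nilpotent, so the determinant of the metric is unchanged. Scaling $Y$ and $t$ to zero shows that the signature is unchanged too. Finally $\tilde g(X,\cdot)=g(X,\cdot)$, and the formula for $a_{\tilde g}$ is immediate. ∎

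### 2.2. Stable eigenfunctions

The space $\mathcal R(M,U,g_0)$ is an open subset of an affine Fréchet space, hence a Baire space. The following lemma is an instance of Fort's argument on semicontinuous set-valued maps [8].

**Lemma 2.2.** *For a generic $g\in\mathcal R(M,U,g_0)$ the following holds. Let $u$ be an eigenfunction of $g$, and let $\varepsilon>0$. Then all metrics $\tilde g$ in some neighbourhood of $g$ have these properties.*

1. *There is an eigenfunction $v$ of $\tilde g$ with $\|v-u\|\le\varepsilon$.*
2. *If $u$ has eigenvalue $0$, there is such a $v$ with eigenvalue $0$.*
3. *If $u$ is smooth and $g^{-1}(du,du)\le0$ everywhere, there is an eigenfunction $v\in C^2(M)$ of $\tilde g$ with $\|v-u\|_{C^2}\le\varepsilon$ and $\tilde g^{-1}(dv,dv)\le0$ everywhere.*

*Proof.* Let $D\subset H\setminus\{0\}$ be a closed ball and let $N\ge0$ be an integer. The metrics having an eigenfunction in $D$ with $|\lambda|\le N$ form a closed set, since $D$ is weakly compact. Let $D$ run through the balls with rational radius and with centre in a countable dense set. The boundaries of the resulting closed sets have meagre union. A metric outside this union is an interior point of each of these closed sets that contains it. This proves (1), and taking $N=0$ proves (2).

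For (3), replace $D$ by the $C^2$-closure of $\{v:\|v\|_{C^3}\le N,\ \|v-f\|_{C^2}\le r\}$. Here $f$ runs through a countable dense subset of $C^\infty(M)$, and $r<\|f\|_{C^2}$ is rational. These sets are compact in $C^2(M)$. The inequality $\tilde g^{-1}(dv,dv)\le0$ passes to limits, so the same argument applies. ∎

### 2.3. A criterion for instability

In the applications of the next proposition, $t$ is the parameter on a line of metrics and $s_k$ is the amplitude of an oscillating perturbation.

**Proposition 2.3.** *Let $H,K$ be real Hilbert spaces, let $T:H\to K$ be bounded, and let $Tu=0$. Let $P_k,B_k,B,B'$ be bounded symmetric operators on $H$, with $B_k\to B$ in norm and $\langle Bu,u\rangle>0$. Assume that there are $s_k>0$, $\zeta_k\in H$, $\psi_k\in K$ and a constant $C_0$ such that*
$$
s_k\to0,\qquad \psi_k\to0,\qquad \|T\zeta_k\|=1,\qquad\|\zeta_k\|\le C_0,
\tag{1}
$$
$$
P_ku=s_kT^*T\zeta_k,\qquad \|P_k\zeta_k-T^*\psi_k\|\le C_0s_k .
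\tag{2}
$$
*Then there are $\varepsilon,\tau_0>0$ with the following property. For every $\tau\in(0,\tau_0]$ and all sufficiently large $k$, there is $t\in[-\tau,\tau]$ for which*
$$
(P_k+tT^*T)v=\mu\,(B_k+tB')v,\qquad \mu\in\mathbb R,\quad\|v-u\|\le\varepsilon
\tag{3}
$$
*has no solution $(\mu,v)$.*

*Proof.* Choose $\varepsilon_1,\beta>0$, $\tau_0\in(0,1]$ and $\Lambda\ge1$ such that
$$
\langle(B_k+tB')v,w\rangle\ge\beta,\qquad \|B_k+tB'\|,\ \|B'\|,\ \|v\|\le\Lambda
$$
for all large $k$, all $|t|\le\tau_0$, and all $v,w$ within distance $\varepsilon_1$ of $u$. Put $c=2\Lambda^3/\beta^2$. Fix $\varepsilon\in(0,\varepsilon_1]$ so small that
$$
8c\Lambda^2\varepsilon\le1\qquad\text{and}\qquad R:=2c\Lambda^2/\varepsilon\ge12C_0^2 .
$$

Fix $\tau\in(0,\tau_0]$. Suppose that, for infinitely many $k$, problem (3) is solvable for every $t\in[-\tau,\tau]$. We consider only these $k$ and drop the index. Write $P_t=P_k+tT^*T$, $B_t=B_k+tB'$ and $\varphi=sT\zeta$. Then $P_tu=T^*\varphi$ for all $t$, and $\|\varphi\|=s$.

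*Step 1. The eigenvalue is almost zero.* Pairing (3) with $u$ gives $\langle\varphi,Tv\rangle=\mu\langle B_tv,u\rangle$, and hence
$$
\beta|\mu|\le s\|Tv\| .
\tag{4}
$$
Let $(\mu,v)$ and $(\tilde\mu,\tilde v)$ solve (3) at $t$ and $\tilde t$. By symmetry of the operators,
$$
(t-\tilde t)\langle Tv,T\tilde v\rangle=(\mu-\tilde\mu)\langle B_tv,\tilde v\rangle+\tilde\mu\,(t-\tilde t)\langle B'v,\tilde v\rangle .
\tag{5}
$$
By (4) and (5), $\mu=\mu(t)$ is uniquely determined by $t$ and is a Lipschitz function of $t$.

Let $t\in(-\tau,\tau)$ be a point where $\mu$ is differentiable. Choose $t_j\to t$ with $t_j\neq t$, and solutions $v_j$ at $t_j$ which converge weakly. Their limit $v$ solves (3) at $t$. Apply (5) to $v$ and $v_j$, divide by $t-t_j$, and pass to the limit. Together with (4) this gives
$$
\mu'(t)\langle B_tv,v\rangle=\|Tv\|^2-\mu\langle B'v,v\rangle\ge\frac{\beta^2\mu^2}{s^2}-\Lambda^3|\mu| .
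$$
Since $0<\langle B_tv,v\rangle\le\Lambda^3$, we get $\mu'\ge\mu^2/(cs^2)$ almost everywhere on the set where $|\mu|\ge cs^2$.

Suppose that $\mu(t_0)>2cs^2/\tau$ for some $|t_0|\le\tau/2$. Then $\mu$ is increasing on $[t_0,\tau]$, and $(1/\mu)'\le-1/(cs^2)$ almost everywhere there. This makes $1/\mu(t_0+\tau/2)$ negative, which is impossible. Going backwards from $t_0$ excludes $\mu(t_0)<-2cs^2/\tau$ in the same way. Thus
$$
|\mu(t)|\le2cs^2/\tau\qquad\text{for }|t|\le\tau/2 .
\tag{6}
$$

*Step 2. An upper bound by spectral averaging.* Complexify $H$ and $K$, with inner products linear in the first variable. Put $\eta=Rs^2/\tau$. For $\operatorname{Im}z\le0$ the operator $P_k+zT^*T-i\eta$ has an inverse of norm at most $1/\eta$. Define
$$
w(z)=(P_k+zT^*T-i\eta)^{-1}T^*\varphi,\qquad F(z)=\operatorname{Im}\langle w(z),T^*\varphi\rangle .
$$
The function $F$ is bounded and harmonic in the lower half-plane, and it is continuous up to the boundary. The equation for $w$ gives
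$$
F(z)=|\operatorname{Im}z|\,\|Tw(z)\|^2+\eta\|w(z)\|^2 .
\tag{7}
$$
We also have $F\le s\|Tw\|$, so (7) implies $F(-iy)\le s^2/y$ for $y>0$. Multiply the Poisson formula
$$
F(-iy)=\frac1\pi\int_{\mathbb R}\frac{y}{t^2+y^2}F(t)\,dt
$$
by $y$ and let $y\to\infty$. It follows that $\frac1\pi\int_{\mathbb R}F(t)\,dt\le s^2$.

Now let $|t|\le\tau/2$ and let $v$ solve (3). Then $T^*\varphi=P_t(u-v)+\mu B_tv$. Since $\|(P_t-i\eta)^{-1}P_t\|\le1$, estimate (6) yields
$$
\|w(t)\|\le\varepsilon+\Lambda^2|\mu|/\eta\le2\varepsilon,\qquad F(t)\le4\varepsilon^2\eta\le s^2/\tau .
$$
Put $\sigma=\tau/4$ and split the Poisson integral at $|t|=\tau/2$. We obtain
$$
F(-i\sigma)\le\frac{s^2}{\tau}+\frac{\sigma}{(\tau/2)^2}\,s^2=\frac{2s^2}{\tau}.
\tag{8}
$$

*Step 3. A lower bound.* Let $w=w(-i\sigma)$. Pairing the equation for $w$ with $\zeta$ gives
$$
s=\langle T^*\varphi,\zeta\rangle=\langle w,P_k\zeta\rangle-i\sigma\langle Tw,T\zeta\rangle-i\eta\langle w,\zeta\rangle .
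$$
By (1) and (2) we get $s\le(\|\psi\|+\sigma)\|Tw\|+C_0(s+\eta)\|w\|$. The Cauchy–Schwarz inequality and (7) then show that
$$
s^2\le F(-i\sigma)\left(\frac{(\|\psi\|+\sigma)^2}{\sigma}+\frac{C_0^2(s+\eta)^2}{\eta}\right).
$$
As $k\to\infty$ the bracket tends to $\tau/4+C_0^2\tau/R\le\tau/3$. For large $k$ it is less than $\tau/2$, and this contradicts (8). ∎

The vectors $\z�$ required in Proposition 2.3, denoted $\zeta_k$, are supplied by the following lemma. It is proved in the appendix.

**Lemma 2.4.** *Let $g$ be indefinite, let $\lambda\in\mathbb R$, and put $P=a_g-\lambda b_g$. Let $T:H\to L^2(M,dv^g)$ be given by $Tv=Xv+hv$, where $X$ is a smooth vector field and $h$ is a smooth function. Let $O$ be an open set on which $X$ is not identically zero. Then there are $\zeta_k\in C_c^\infty(O)$, $\psi_k\in L^2$ and $s_k>0$ such that*
$$
\|T\zeta_k\|_{L^2}=1,\qquad\|\zeta_k\|_{C^j}\le C_jk^{j-1},\qquad\|\psi_k\|_{L^2}\to0,\qquad\|P\zeta_k-T^*\psi_k\|\le s_k ,
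$$
*for all $j\geq0$, and $s_k=O(k^{-N})$ for every $N$.*

## 3. Proof of Theorem 1.2

Let $g$ be generic in the sense of Lemma 2.2. We first treat the eigenvalue zero, and then prove part (2) separately for $n\ge3$ and $n=2$.

### 3.1. Proof of Theorem 1.2 for the eigenvalue zero

*Proof of part (1).* Suppose that $\Delta^gu=0$ and that $du$ does not vanish almost everywhere on $U$. The tangent bundle has local frames consisting of null vector fields. Hence there is a null vector field $X$, compactly supported in $U$, with $Xu\ne0$ in $L^2$.

Choose $\varepsilon$ such that $\int Xu\,Xv\,dv^g>0$ whenever $\|v-u\|\le\varepsilon$. Let $g_t^{-1}=g^{-1}+tX\otimes X$. By Lemma 2.2 (2), for small $t\ne0$ there is such a $v$ with $a_{g_t}v=0$. Lemma 2.1 gives
$$
0=a_{g_t}(v,u)-a_g(u,v)=t\int_MXu\,Xv\,dv^g,
$$
a contradiction. ∎

### 3.2. Proof of Theorem 1.2 in dimension $n\ge3$

*Proof of part (2).* Suppose that an eigenfunction $u$ with eigenvalue $\lambda$ has an admissible point in $U$. Choose a neighbourhood $O\subset U$ of this point which consists of admissible points. On $O$ we have $g^{-1}(du,du)\neq0$.

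After shrinking $O$, there are orthogonal sections $e_\pm$ of $\ker du$ with $g(e_\pm,e_\pm)=\pm1$. Put $X=\chi\,(e_++e_-)$, where $0\ne\chi\in C_c^\infty(O)$. Then $X$ is null and $Xu=0$. Let $Tv=Xv$, and take $\zeta_k,\psi_k,s_k$ from Lemma 2.4. Define
$$
Y_k=s_k\,(X\zeta_k)\,\frac{\operatorname{grad}^gu}{g^{-1}(du,du)} .
$$
These vector fields are smooth and compactly supported in $O$. They satisfy
$$
g(X,Y_k)=0,\qquad Y_ku=s_kT\zeta_k,\qquad \|Y_k\|_{C^j}\le C_j's_kk^j .
$$
In particular $Y_k\to0$ in $C^\infty$. Define metrics in $\mathcal R(M,U,g_0)$ by
$$
g_{k,t}^{-1}=g^{-1}+X\otimes Y_k+Y_k\otimes X+t\,X\otimes X .
$$
By Lemma 2.1 we have $b_{g_{k,t}}=b_g$ and $a_{g_{k,t}}-\lambda b_g=P_k+tT^*T$, where
$$
P_k=P+W_k,\qquad W_k(v,w)=\int_M(Xv\,Y_kw+Y_kv\,Xw)\,dv^g .
$$
From $Pu=0$ and $Xu=0$ we get $P_ku=s_kT^*T\zeta_k$. Moreover $\|W_k\|\le Cs_k$ and $\zeta_k$ is bounded in $H$, so
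$$
\|P_k\zeta_k-T^*\psi_k\|\le s_k+\|W_k\zeta_k\|\le C's_k .
$$
Proposition 2.3 therefore applies with $B_k=B=b_g$ and $B'=0$. Equation (3) is the eigenvalue equation of $g_{k,t}$ with eigenvalue $\lambda+\mu$.

Take $\varepsilon$ from the proposition, and then take the neighbourhood of $g$ given by Lemma 2.2 (1). For small $\tau$ and large $k$, all metrics $g_{k,t}$ with $|t|\le\tau$ lie in this neighbourhood. So (3) is solvable for every such $t$, contrary to the proposition. ∎

### 3.3. Proof of Theorem 1.2 in dimension $n=2$

*Proof of part (2).* On a surface the level sets of $u$ need not have null tangents. We use the conformal invariance of $a_g$ instead.

Suppose that $\lambda\ne0$, and that $u$ is smooth and nowhere zero on an open set $O\subset U$. Let $X\not\equiv0$ be a null vector field with compact support in $O$. Put
$$
Tv=Xv-\frac{Xu}{u}\,v ,
$$
so that $Tu=0$. Integration by parts gives
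$$
\langle Tv,Tw\rangle=\int_M(Xv\,Xw+Vvw)\,dv^g,\qquad V=\frac{\operatorname{div}^g((Xu)X)}{u}.
$$

Take $\zeta_k,\psi_k,s_k$ from Lemma 2.4. Let $T^\dagger$ be the formal adjoint of $T$ with respect to $dv^g$, and set
$$
V_k=\frac{s_k\,T^\dagger T\zeta_k}{u}.
$$
Then $\|V_k\|_{C^j}\le C_j's_kk^{j+1}$, so $V_k\to0$ in $C^\infty$. Let $\hat g_t^{-1}=g^{-1}+tX\otimes X$. For small $t$ and large $k$ define
$$
g_{k,t}=\Big(1-\frac{V_k+tV}{\lambda}\Big)\hat g_t\in\mathcal R(M,U,g_0).
$$
The conformal factor leaves $a_{\hat g_t}$ unchanged, and it multiplies the volume density. Hence
$$
a_{g_{k,t}}-\lambda b_{g_{k,t}}=P_k+tT^*T,\qquad P_k(v,w)=P(v,w)+\int_MV_kvw\,dv^g .
$$
The form $b_{g_{k,t}}$ equals $B_k+tB'$, where $B_k\to b_g$ and $B'(v,w)=-\lambda^{-1}\int_M Vvw\,dv^g$.

By construction $P_ku=s_kT^*T\zeta_k$. Since $\|V_k\|_{C^0}\le Cks_k$ and $\|\zeta_k\|_{C^0}\le C/k$, we have $\|V_k\zeta_k\|_{L^2}\le Cs_k$. Thus the second condition in (2) holds as well. As in Section 3.2, Proposition 2.3 contradicts Lemma 2.2 (1). ∎

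## 4. Proof of Theorem 1.1

We take $U=M$ and let $g$ be generic in the sense of Lemma 2.2. By Section 3, $g$ has both properties in Theorem 1.2. Suppose that $u$ is a non-constant smooth real eigenfunction. By Theorem 1.2 (1) its eigenvalue $\lambda$ is non-zero. By Theorem 1.2 (2) it has no admissible point.

### 4.1. Proof of Theorem 1.1 for $n=2$ and for $p,q\ge2$

*Proof.* If $n=2$, any point with $u(x)\ne0$ is admissible, a contradiction.

Let $p,q\ge2$. Since
$$
\int_M g^{-1}(du,du)\,dv^g=\lambda\int_M u^2\,dv^g\ne0,
$$
there is a point where $du$ is not null. At this point $\ker du$ has signature $(p-1,q)$ or $(p,q-1)$. The point is admissible, again a contradiction. ∎

### 4.2. Proof of Theorem 1.1 in Lorentzian signature for $n\ge3$

*Proof.* We may assume that the signature is $(-,+,\dots,+)$, since $g$ and $-g$ have the same eigenfunctions. A point where $du$ is spacelike would be admissible. Hence
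$$
g^{-1}(du,du)\le0\quad\text{on }M .
\tag{9}
$$
We will show that this contradicts Lemma 2.2 (3).

*Step 1. The eigenfunction near its maximum.* As $\int u\,dv^g=0$, the maximum $m=u(x_0)$ is positive. The Hessian at $x_0$ is negative semi-definite, and its trace is $-\lambda m\ne0$.

By (9), none of the covectors $\operatorname{Hess}u(w,\cdot)$ at $x_0$ is spacelike. Every two-dimensional space of covectors contains a spacelike one. So $\operatorname{Hess}u=-2\alpha\otimes\alpha$ at $x_0$, and $\alpha$ is timelike because the trace is non-zero.

Choose coordinates $(x^0,y)$ centred at $x_0$ such that, at $x_0$, we have $dx^0=\alpha$ and $\partial_0$ is parallel to $\alpha^\sharp$. The Morse lemma with parameters replaces $x^0$ by a coordinate $\theta$ in which $u=m-\theta^2+f(y)$ with $f(0)=0$. After shrinking the chart, both $\partial_\theta$ and $d\theta$ are timelike.

On $\{\theta=0\}$ the covector $du=df$ annihilates $\partial_\theta$, so it is spacelike or zero. By (9) it is zero. Therefore
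$$
u=m-\theta^2
$$
in a chart, which we choose so small that $u>0$ on it.

*Step 2. A nearby eigenfunction with a spacelike gradient.* Since $n\ge3$, we can form the rotation field $Y=y^1\partial_{y^2}-y^2\partial_{y^1}$. It is spacelike away from its zeros, because $d\theta(Y)=0$.

Choose a smooth function $\phi$ with $Y\phi=0$ whose support is a compact subset of the chart on which $Y\neq0$. Choose it so that $\partial_\theta\phi=0$ and $d\phi\ne0$ at some point $x_1\in\{\theta=0\}$. For small $\delta>0$ put
$$
u'=u+\delta\phi,\qquad\kappa=1+\delta\,\frac{\Delta^g\phi-\lambda\phi}{\lambda u'},
$$
$$
(g')^{-1}=\kappa^{-1}\Big(g^{-1}+\frac{\kappa^{n-2}-1}{g(Y,Y)}\,Y\otimes Y\Big).
$$
Outside the support of $\phi$ this means $\kappa=1$ and $g'=g$.

Computing determinants gives $dv^{g'}=\kappa\,dv^g$. As $Yu'=0$, it follows that
$$
\Delta^{g'}u'=\kappa^{-1}\Delta^gu'=\lambda u' .
$$
The pair $(g',u')$ tends to $(g,u)$ in $C^\infty$ as $\delta\to0$. At $x_1$ the covector $du'=\delta\,d\phi$ is non-zero and annihilates $\partial_\theta$. For small $\delta$ it is therefore spacelike for $g'$.

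*Step 3. The contradiction.* At $x_1$ we have $\operatorname{Hess}^gu=-2\,d\theta\otimes d\theta$, which is negative on all non-zero null vectors. So we can choose $\varepsilon>0$ and a neighbourhood $\mathcal O$ of $g$ with the following two properties. For all $\tilde g\in\mathcal O$, and all $v,w$ within $C^2$-distance $\varepsilon$ of $u$,

- (a) $\operatorname{Hess}^{\tilde g}v(Z,Z)<0$ for every non-zero $\tilde g$-null vector $Z$ at $x_1$;
- (b) $b_{\tilde g}(v,w)>0$.

Shrink $\mathcal O$ so that Lemma 2.2 (3) holds on it for this $\varepsilon$. Then fix $\delta$ so small that $g'\in\mathcal O$ and $\|u'-u\|_{C^2}\le\varepsilon$.

As in Section 3.2, there is a $g'$-null vector field $X$ with $Xu'=0$ and $X(x_1)\ne0$. Put $g_t^{-1}=(g')^{-1}+tX\otimes X$. For all $t$ in an interval $I$ around $0$ we have $g_t\in\mathcal O$. By Lemma 2.1, $u'$ is an eigenfunction of every $g_t$ with eigenvalue $\lambda$.

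For $t\in I$ let $v_t$ be an eigenfunction of $g_t$ as in Lemma 2.2 (3). By (b) it is not orthogonal to $u'$, so its eigenvalue is also $\lambda$. Comparing the equations for $v_t$ and $v_{\tilde t}$ gives
$$
(t-\tilde t)\int_MXv_t\,Xv_{\tilde t}\,dv^{g'}=0 .
$$
The functions $Xv_t$, $t\in I$, are thus pairwise orthogonal. Since $L^2$ is separable, $Xv_t\equiv0$ for some $t\in I$.

Fix this $t$, write $v=v_t$, and use the metric $g_t$ from now on. The gradient of $v$ is nowhere spacelike, and it is orthogonal to the null field $X$. At $x_1$ it is therefore a multiple $\rho X$ of $X$. At this point
$$
\operatorname{Hess}v(X,X)=X(Xv)-dv(\nabla_XX)=-\rho\,g_t(X,\nabla_XX)=0,
$$
because $g_t(X,X)\equiv0$. This contradicts (a), and Theorem 1.1 is proved. ∎

## Appendix A. Notes about oscillating test functions

We prove Lemma 2.4 by the standard construction of geometric optics.

*Proof of Lemma 2.4.* Take $x\in O$ with $X(x)\ne0$. The null covectors span $T_x^*M$, so one of them satisfies $\xi(X)\ne0$. By the method of characteristics there is a smooth real function $S$ near $x$ with
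$$
g^{-1}(dS,dS)=0,\qquad dS_x=\xi .
$$
Let $A\not\equiv0$ be a smooth real function with compact support in a neighbourhood of $x$ in $O$ on which $XS\ne0$. Put
$$
\zeta_k=\gamma_k\,k^{-1}A\cos(kS).
$$
As $k\to\infty$, the squared $L^2$-norm of $T(k^{-1}A\cos(kS))$ tends to $\frac12\int A^2(XS)^2\,dv^g>0$. After discarding finitely many $k$, we can therefore choose bounded constants $\gamma_k>0$ with $\|T\zeta_k\|_{L^2}=1$. The bounds on the derivatives of $\zeta_k$ are then clear.

Because $dS$ is null,
$$
(\Delta^g-\lambda)\big(k^{-1}Ae^{ikS}\big)=e^{ikS}f_k ,
$$
where $f_k$ is supported in $\operatorname{supp}A$ and is bounded in $C^\infty$ uniformly in $k$. The formal adjoint of $T$ satisfies
$$
T^\dagger(e^{ikS}c)=e^{ikS}\big(-ik(XS)\,c+T^\dagger c\big).
$$
Define $c_1=if_k/(XS)$ and $c_{j+1}=-i\,T^\dagger c_j/(XS)$. Each $c_j$ is supported in $\operatorname{supp}A$ and is bounded in $C^\infty$ uniformly in $k$. For every $N$,
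$$
T^\dagger\Big(e^{ikS}\sum_{j=1}^Nk^{-j}c_j\Big)=e^{ikS}f_k+k^{-N}e^{ikS}\,T^\dagger c_N .
$$
Take real parts and multiply by $\gamma_k$. For each fixed $N$ this gives a function $\psi$ with $\|\psi\|_{L^2}=O(k^{-1})$ and $\|P\zeta_k-T^*\psi\|=O(k^{-N})$. Consequently the numbers
$$
r_k=\inf\big\{\|P\zeta_k-T^*\psi\| : \|\psi\|_{L^2}\le k^{-1/2}\big\}
$$
are $O(k^{-N})$ for every $N$. Put $s_k=r_k+e^{-k}$, and choose $\psi_k$ with $\|\psi_k\|_{L^2}\le k^{-1/2}$ and $\|P\zeta_k-T^*\psi_k\|\le s_k$. ∎

## References

[1] S. Agmon, I. Herbst and E. Skibsted, *Perturbation of embedded eigenvalues in the generalized N-body problem*, Comm. Math. Phys. 122 (1989).

[2] Y. Colin de Verdière, *Pseudo-laplaciens II*, Ann. Inst. Fourier 33 (1983).

[3] Y. Colin de Verdière, *Spectral theory of pseudodifferential operators of degree 0 and an application to forced linear waves*, Anal. PDE 13 (2020).

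[4] Y. Colin de Verdière and C. Le Bihan, *On essential-selfadjointness of differential operators on closed manifolds*, Ann. Fac. Sci. Toulouse Math. 31 (2022).

[5] J.-M. Combes and P. D. Hislop, *Localization for some continuous, random Hamiltonians in d-dimensions*, J. Funct. Anal. 124 (1994).

[6] R. del Rio, N. Makarov and B. Simon, *Operators with singular continuous spectrum II. Rank one operators*, Comm. Math. Phys. 165 (1994).

[7] S. Dyatlov and M. Zworski, *Microlocal analysis of forced waves*, Pure Appl. Anal. 1 (2019).

[8] M. K. Fort, Jr., *Points of continuity of semi-continuous functions*, Publ. Math. Debrecen 2 (1951).

[9] A. Ya. Gordon, *Pure point spectrum under 1-parameter perturbations and instability of Anderson localization*, Comm. Math. Phys. 164 (1994).

[10] F. Kassel and T. Kobayashi, *Poincaré series for non-Riemannian locally symmetric spaces*, Adv. Math. 287 (2016).

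[11] F. Kassel and T. Kobayashi, *Spectral analysis on standard locally homogeneous spaces*, Lecture Notes in Mathematics, Springer, 2025.

[12] R. S. Phillips and P. Sarnak, *On cusp forms for co-finite subgroups of PSL(2,ℝ)*, Invent. Math. 80 (1985).

[13] B. Simon and T. Wolff, *Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians*, Comm. Pure Appl. Math. 39 (1986).

[14] K. Uhlenbeck, *Generic properties of eigenfunctions*, Amer. J. Math. 98 (1976).

[15] J. Wang, *Dynamics of resonances for 0th order pseudodifferential operators*, Comm. Math. Phys. 391 (2022).
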